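# The Effective Temperature of Hopping Carriers in Quantum Dot Solids from the Master Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The field dependence of hopping conduction in quantum dot (QD) solids is commonly described by an effective temperature. The available expressions for it are fits to simulations, or rest on a single relaxation time or on a pre-averaged master equation. Here, we derive it without such approximations for dilute carriers with Miller–Abrahams rates and frozen, independent site energies, in any dimension and for any dense packing of dots. We prove two-sided bounds on the density of occupied states and on the drift in terms of one explicit release rate. The tail of the distribution has the temperature $T^*=\max(T,\,q\xi F/2k_B)$, with a power-law prefactor that we determine. The same $T^*$ sets the mobility exponent for strong Gaussian disorder and the dispersion parameter for an exponential tail. In the deep-trap limit, the Marianer–Shklovskii and heat balance expressions are therefore incorrect for every choice of their parameters. Field and temperature are equivalent in the exponent but not in the prefactor: the onset of non-dispersive transport is linear when driven by temperature, but at least logarithmically steep when driven by the field in three dimensions.

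**New concepts**

A carrier can leave a deep state by absorbing heat or by tunneling far enough along the field. These channels act in parallel, so the faster one decides and the two temperature scales do not add. We show that this remains true in a disordered network, despite recapture, dead ends and current filaments. The main tool is an exact heat balance, which shows that the drift distance is comparable to the number of different dots that a carrier explores.

## Introduction

Shokrani et al.[1] recently showed that the conductivity of ZnO QD solids becomes strongly field dependent at the fields found in devices. They interpreted this through an effective temperature, a concept due to Shklovskii.[2,3] Tunneling over a distance $x$ along a field $F$ costs a factor $e^{-2x/\xi}$ and gains an energy $qFx$, with $\xi$ the localization length and $q$ the elementary charge. At zero lattice temperature the field should thus act as a temperature

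$$T_F=\frac{q\xi F}{2k_B}. \qquad (1)$$

For a finite lattice temperature $T$, Marianer and Shklovskii[4] (MS) fitted their numerical results by

$$T_{eff}^\beta=T^\beta+(2\gamma T_F)^\beta,\qquad \beta\approx2,\quad\gamma\approx0.67. \qquad (2)$$

Building on Ref. 5, Shokrani et al. derived from a heat balance (HB) with one relaxation time

$$T_{eff}=\tfrac12\left[T+\sqrt{T^2+(2\gamma T_F)^2}\right], \qquad (3)$$

where $\gamma=1.18$ was calibrated against Eq. 2. They also argued that field and temperature have equivalent effects on the occupation and on the conductivity.

Neither expression has been derived from the hopping rates. Simulations give values of $\gamma$ in Eq. 2 between 0.5 and 0.9,[6] and different observables give different effective temperatures.[7] The closest analytical studies assume that the occupation of a site depends only on its energy. With this assumption, Nikolaenkov et al.[8] found a Boltzmann tail at $T_F$ for $T=0$ in three dimensions, including a $1/E$ prefactor. Nenashev et al.[9] obtained an integral equation for finite $T$, whose approximate thermal form they checked numerically. Field-assisted release has also been treated within the multiple-trapping model.[10] However, simulations show that neglecting the site-to-site scatter of the occupation can overestimate the mobility by orders of magnitude.[11] Rigorous results exist for one-dimensional variable range hopping with bounded energy factors[12] and for nearest-neighbor walks among random conductances.[13] Neither model includes field-assisted tunneling out of arbitrarily deep states.

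Here we treat the full master equation with frozen disorder. That the larger of $T$ and $T_F$ should dominate is a natural extension of Shklovskii's argument, and we do not claim the idea. What is new, to our knowledge, is its proof for the disordered network, the prefactor at all ratios $T/T_F$, and the resulting limits on the equivalence of field and temperature. Complete proofs are given in the Supplementary Information (SI).

## Hopping model

We set $k_B=1$ and measure lengths in units of $\xi/2$ and times in units of the inverse attempt frequency. For a QD solid, $\xi$ is the effective localization length.[1,14] The dot centers form a fixed infinite set in $d\ge1$ dimensions. They are at least $a_0$ apart, and every ball of radius $a$ contains one. This covers both superlattices and amorphous dense packings.

The site energies $\varepsilon_x$ are drawn independently from a density of states (DOS) $g$. With $x_1$ the coordinate along the electric force, the total energy is $U_x=\varepsilon_x-T_Fx_1$. The Miller–Abrahams rate[15] from $x$ to $y$ is

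$$w(x,y)=e^{-|x-y|}\,m(U_y-U_x),\qquad m(u)=\min(1,e^{-u/T}). \qquad (4)$$

We take $T>0$ and $T_F>0$, and define

$$T^*=\max(T,T_F). \qquad (5)$$

The only condition on the DOS is that $\langle e^{|\varepsilon|/WT^*}\rangle\le2$ for some number $W\ge3$, where brackets denote the average over energies. Gaussian, exponential and bounded distributions all qualify.

A carrier starts on a dot at the origin and lives for an exponentially distributed time with mean $t$, as in steady-state photoconduction. Let $L(t)$ be its mean drift distance along the force. Let $f_t(\varepsilon)g(\varepsilon)$ be the distribution of its final site energy, so that $f_t$ is the ratio of the density of occupied states to the DOS. The limit $t\to\infty$ gives the steady-state occupation $f$ and the drift velocity $v=\lim L/t$, and the mobility is $v/F$. We do not need these limits to exist: every bound below holds for both the upper and the lower limit.

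The relevant rate is that of a single hop out of a level of depth $E$ into a uniform background at zero energy,

$$\Gamma(E)=\int d^dz\;e^{-|z|}\,m(E-T_Fz_1). \qquad (6)$$

This integral is also the kernel of the averaged equation of Ref. 9. In three dimensions, with $b=T_F/T$,

$$\frac{\Gamma(E)}{2\pi}=\frac{4\,e^{-E/T}}{(1-b^2)^2}+\left[\frac{b}{b-1}\frac{E}{T_F}+\frac{b(2b-3)}{(b-1)^2}\right]e^{-E/T_F}, \qquad (7)$$

where the singularities at $b=1$ cancel. We write $\asymp$ for equality up to factors bounded away from zero and infinity. In any dimension, for $E\ge0$ (SI Section 1),

$$\Gamma(E)\asymp\left(1+\frac{E}{T^*}\right)^{\kappa}e^{-E/T^*},\qquad \kappa=\begin{cases}0&T_F<T\\ (d+1)/2&T_F=T\\ (d-1)/2&T_F>T.\end{cases} \qquad (8)$$

To state the main result, let $\varepsilon^-=\max(-\varepsilon,0)$ be the depth of a level. For $1/W\le\eta\le1$, put

$$\Gamma_\eta(E)=\left[\langle e^{\eta\varepsilon^-/T^*}\rangle\,\Gamma(\eta E)\right]^{1/\eta}.$$

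When finite, this rate has the same exponential factor as $\Gamma$. It is always finite for $\eta=1/W$.

**Theorem.** There are constants $C$ and $C_0$, depending only on $d$, $a_0$, $a$ and $T/T_F$, with the following property. Let $K=W^{CW}$ and $B=C_0T^*W\ln W$. For all sufficiently large $t$, $L(t)>0$ and

$$\frac{K^{-1}}{\Gamma_\eta(\varepsilon^-)+1/t}\;\le\;\frac{t\,f_t(\varepsilon)}{L(t)}\;\le\;\frac{K}{\Gamma(\varepsilon^-)+1/t}. \qquad (9)$$

The upper bound holds for all $\varepsilon$. The lower bound holds for $\varepsilon\le-B$ and every $\eta\in[1/W,1]$.

Since $\langle f_t\rangle=1$, averaging Eq. 9 gives the drift:

$$K^{-1}\left\langle\frac{\mathbf 1_{\varepsilon\le-B}}{\Gamma_\eta(\varepsilon^-)+1/t}\right\rangle\le\frac{t}{L(t)}\le K\left\langle\frac{1}{\Gamma(\varepsilon^-)+1/t}\right\rangle. \qquad (10)$$

The proof has three parts. First, a carrier cannot know the energy of a dot before it has tried to hop there, so it cannot seek out rare configurations (SI Section 2). Second, the time spent in a deep level, including all recaptures, is on average at most a constant times $1/\Gamma$ (SI Section 3). Third, the exact heat balance shows that the number of explored dots is comparable to $L$ (SI Section 4). SI Section 5 combines these steps.

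## Results and discussion

We start with the occupation. Suppose that $\langle e^{\varepsilon^-/T^*}\rangle$ is finite, as it is for every Gaussian DOS. Then Eq. 10 gives $v>0$, and Eq. 9 with $\eta=1$ gives

$$f(-E)\asymp\frac1{\Gamma(E)}\asymp\left(\frac{E}{T^*}\right)^{-\kappa}e^{E/T^*}\qquad(E\ge B). \qquad (11)$$

The tail temperature is therefore exactly $T^*$, whatever the packing, the dot spacing or the shape of the DOS. In the language of Eq. 2, $\gamma=1/2$ and $\beta=\infty$. Eqs. 2 and 3 predict heating at every nonzero field for any $\gamma>0$ and finite $\beta$. The true tail temperature stays at $T$ until $F=2k_BT/q\xi$. For $\xi=3$ nm, this field is 5.7 V/μm at 100 K and 17 V/μm at 300 K.

A temperature read off at a finite depth is higher. From Eq. 11,

$$\frac{E}{\ln f(-E)}=T^*\left[1+\frac{T^*}{E}\left(\kappa\ln\frac{E}{T^*}+O(1)\right)\right]. \qquad (12)$$

In three dimensions $\kappa=1$ at high fields, so the apparent $\gamma$ approaches $1/2$ slowly from above. The excess is largest at $T_F=T$, where $\kappa=2$, which rounds the corner of Eq. 5.

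This suggests why Eqs. 2 and 3 work as fits. Consider the slope temperature $-\Gamma/\Gamma'$ of Eq. 7, and let $y=E/T_F$. For $T\to0$ it corresponds to $\gamma=(2+y)/(2+2y)$ in Eq. 2. This falls from 1 to 1/2 with increasing depth and equals 2/3 at $y=2$. For $T_F=T$ the slope temperature is $1.84\,T$ at $y=2$ and $1.61\,T$ at $y=3$, compared to $1.67\,T$ for MS and $1.78\,T$ for HB. This comparison is only indicative, since the theorem does not fix slopes at such shallow depths.

Next, we turn to the mobility. For a Gaussian DOS of width $\sigma_E$, let $s=\sigma_E/T^*$. At fixed packing and fixed $T/T_F$, Eq. 10 gives (SI Section 6)

$$\ln v=-\frac{\sigma_E^2}{2T^{*2}}+O(s\ln s)\qquad(s\to\infty). \qquad (13)$$

For any fixed weak probe field, $T^*$ is the lattice temperature. Hence the mobility at $(T,F)$ has the same leading exponent as the weak-field mobility at lattice temperature $T^*$. This proves the equivalence proposed in Refs. 1 and 4 to exponential accuracy, but with Eq. 5 as the temperature. At $T_F=T$, Eqs. 2 and 3 underestimate the magnitude of the limiting exponent by factors of 2.8 and 3.2, respectively.

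Finally, consider the exponential DOS used by MS, $g(\varepsilon)=e^{\varepsilon/E_0}/E_0$ for $\varepsilon\le0$, and define $\alpha=T^*/E_0$. We find $v>0$ for $\alpha>1$. For $\alpha<1$ the transport is dispersive:

$$c\,t^\alpha\le L(t)\le c'\,t^\alpha(\ln t)^{c''}, \qquad (14)$$

with positive constants $c,c',c''$. The multiple-trapping result[16] $\alpha=T/E_0$ thus extends to hopping in an arbitrary field, with $T$ replaced by $T^*$. The behavior at the threshold depends on how it is reached, as shown in Table 1.

**Table 1.** Onset of non-dispersive transport in three dimensions, at fixed $T/T_F$.

| Regime | $\kappa$ | At $\alpha=1$ | For $\alpha\to1^+$ |
|---|---|---|---|
| $T_F<T$ | 0 | $v=0$, $L\asymp t/\ln t$ | $v\asymp\alpha-1$ |
| $T_F=T$ | 2 | $v>0$ | $v\ge c$ |
| $T_F>T$ | 1 | not determined | $v\ge c/\lvert\ln(\alpha-1)\rvert$ |

Two states with the same $T^*$ can therefore have mobilities whose ratio is arbitrarily large. At $T=E_0$, for example, the velocity vanishes for every $T_F<T$ but is positive at $T_F=T$. The temperature of the occupation tail determines the exponent of the mobility, but not the mobility itself.

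These results apply to dilute carriers and uncorrelated energies. They do not include Coulomb blockade or state filling, which matter in the ZnO films of Ref. 1, and we make no claim to fit those data. The constant $K$ is large and has not been optimized. At moderate disorder, Eqs. 2 and 3 may thus remain useful interpolations.

## Summary

We derived the effective temperature of dilute hopping carriers from the master equation with frozen disorder. The occupation of deep states and the drift are both controlled by the release rate of Eq. 6. This yields the parameter-free temperature $T^*=\max(T,q\xi F/2k_B)$ for the occupation tail, the Gaussian mobility exponent and the dispersion parameter. A power-law prefactor raises the apparent temperature at finite depth and makes the field-driven onset of non-dispersive transport differ from the thermal one.

**Data availability**

No experimental or simulation data were generated.

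---

# Supplementary Information

## 1 – Notation and elementary estimates

**Conventions.** The unit of energy is $T^*=1$. The positive constants $c,C$ depend only on $d,a_0,a,T/T_F$ and may change from line to line. We put $B=C_0W\ln W$. The constant $C_0\ge1$ is fixed in Section 4, and until then $c$ and $C$ do not depend on it. Afterwards, $K$ denotes any constant of the form $W^{CW}$.

The symbol $P$ refers to the motion at given energies, while $\mathbb P$ and $\mathbb E$ also average over the energies. Sums run over dots.

**Sums and integrals.** A ball of radius $r$ contains at most $C(1+r)^d$ dots. If $\ln\psi$ has Lipschitz constant at most $1+T_F/T$, then

$$c\int\psi\le\sum_x\psi(x)\le C\int\psi. \qquad (S1)$$

This holds because the balls of radius $a_0/2$ around the dots do not overlap, while those of radius $a$ cover space.

**Release rate.** For real $E$, let $r_E(z)=e^{-|z|}m(E-T_Fz_1)$. Then $\Gamma(E)=\int r_E$ and $w(y,x)=r_{\varepsilon_x-\varepsilon_y}(x-y)$. The function $\Gamma$ is decreasing, and $\Gamma(0)\ge c$.

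For $u\ge0$, the definition of $m$ gives $\Gamma(E-u)\le e^{u/T}\Gamma(E)$. Shifting $z_1$ by $u/T_F$ gives $\Gamma(E-u)\le e^{u/T_F}\Gamma(E)$. Hence

$$\Gamma(E-u)\le e^u\,\Gamma(E). \qquad (S2)$$

Let $M(z_1)$ be the integral of $e^{-|z|}$ over the transverse coordinates $z_\perp$. Since $|z|-|z_1|\asymp|z_\perp|^2/(|z_1|+|z_\perp|)$, we have $M(u)\asymp(1+|u|)^{(d-1)/2}e^{-|u|}$. Moreover,

$$\Gamma(E)=e^{-E/T}\int_{-\infty}^{E/T_F}M(u)e^{bu}\,du+\int_{E/T_F}^\infty M(u)\,du.$$

For $b<1$ the first integral stays bounded as $E\to\infty$. For $b=1$ it grows as $E^{(d+1)/2}$. For $b>1$ it is dominated by its upper end. This proves Eq. 8.

For $d=3$, $M(u)=2\pi(1+|u|)e^{-|u|}$, and integration gives Eq. 7. At $b=1$ it gives $\Gamma=2\pi(11/4+2y+y^2/2)e^{-y}$ with $y=E/T_F$.

**Resistor network.** Put $\pi_x=e^{-U_x/T}$ and

$$G_{xy}=\pi_xw(x,y)=e^{-|x-y|}e^{-\max(U_x,U_y)/T},\qquad \mathcal E(h)=\sum_{\{x,y\}}G_{xy}\,[h(x)-h(y)]^2.$$

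Let $\tau_y$ be the mean total time spent on $y$ by a carrier of infinite lifetime that starts there. It equals $\pi_y$ times the resistance from $y$ to infinity. By the Dirichlet principle,[S1]

$$\tau_y=\sup_h\ \pi_y\,h(y)^2/\mathcal E(h), \qquad (S3)$$

where $h$ runs over nonzero functions of finite support.

Write $\tau_y(\varepsilon)$ for this time when $\varepsilon_y$ is replaced by $\varepsilon$. Raising $\varepsilon_y$ lowers $\mathcal E$ and raises $\mathcal E/\pi_y$. Therefore

$$\tau_y(\varepsilon)\le\tau_y(-\varepsilon^-)\le e^{\varepsilon^-/T}\tau_y(0). \qquad (S4)$$

## 2 – Exploration of the energy landscape

We realize the motion by trial hops. From $y$, the carrier attempts a hop to $x\ne y$ at rate $e^{-|x-y|}$, and the attempt is accepted with probability $m(U_x-U_y)$.

Let $I$ consist of the origin and all dots targeted during the lifetime. Let $V\subset I$ be the set of visited dots, $X$ the final position, and $R=\mathbb E|I|$. By Eq. S1, $1\le R\le1+Ct$ and $\mathbb E|X|\le Ct$. Also $R\to\infty$ as $t\to\infty$. Indeed, a carrier of infinite lifetime either visits infinitely many dots, or spends an infinite time on one dot and from there targets all others.

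The motion does not use the energies in a finite set $S$ until a dot of $S$ has entered $I$. The event $I\cap S\neq\emptyset$ is therefore independent of those energies. If $y\in S$ and $\varphi\ge0$ depends only on the energies in $S$, it follows that

$$\mathbb E[\mathbf 1_{y\in I}\,\varphi]\le\langle\varphi\rangle\sum_{x\in S}\mathbb P(x\in I). \qquad (S5)$$

In particular, $P(y\in I)$ does not depend on $\varepsilon_y$, and $\mathbb E\sum_{y\in I}\varphi(\varepsilon_y)=R\langle\varphi\rangle$.

Before the first arrival at $y$, the energy $\varepsilon_y$ affects only the acceptance of attempts onto $y$. Using the same random numbers for two values of $\varepsilon_y$ shows that $P(y\in V)$ does not decrease when $\varepsilon_y$ is lowered.

## 3 – Release time including recapture

The estimates in this section use weighted paths, in the manner of Ref. S2.

**Escape paths.** Let $e_1$ be the unit vector along the force. For each dot $x$, set $x^0=x$. For $j\ge1$, choose a dot $x^j$ within distance $a$ of $x+3aj\,e_1$, independently of the energies. The dots $x^0,x^1,\dots$ are distinct. For given $j$, any dot equals $x^j$ for at most $C$ dots $x$.

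Call a dot *high* if its energy exceeds $B$, and *low* otherwise. A dot is high with probability $p_h\le2W^{-C_0}$. Put $A=2e^{3a}$ and $\rho=e^{-3aT_F/2T}<1$, and take $C_0$ so large that $Ap_h\le1/2$. Define

$$Y_x=\sum_{j,n\ge0}\rho^jA^n\,\chi_x(j,n).$$

Here $\chi_x(j,n)=1$ if $n=0$ or if $x^j,\dots,x^{j+n-1}$ are all high, and $\chi_x(j,n)=0$ otherwise.

Let $j_0<j_1<\dots$ be the indices of the low dots among the $x^j$, and put $x^*=x^{j_0}$. Almost surely there are infinitely many such indices. Note that $A^{j_0}\le Y_x$.

The $i$th link joins $x^{j_i}$ to $x^{j_{i+1}}$ and skips $n_i=j_{i+1}-j_i-1$ high dots. Its length is at most $3an_i+5a$, and both of its ends have $U\le B-T_F(x_1+3aj_i-a)$. Its conductance $G_i$ thus satisfies

$$1/G_i\le C\,e^{(B-T_Fx_1)/T}\rho^{2j_i}A^{n_i}.$$

Since $\chi_x(j_i+1,n_i)=1$, we obtain $\sum_i\rho^{-j_i}/G_i\le Ce^{(B-T_Fx_1)/T}Y_x$.

If $h(x^{j_i})\to0$, then $h(x^*)$ is the sum of the differences of $h$ along the links. The Cauchy–Schwarz inequality gives

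$$h(x^*)^2\le C\,e^{(B-T_Fx_1)/T}\,Y_x\,\mathcal E_x(h),\qquad \mathcal E_x(h)=\sum_i\rho^{j_i}G_i\,[h(x^{j_i})-h(x^{j_{i+1}})]^2. \qquad (S6)$$

Clearly $\mathcal E_x\le\mathcal E$. A given pair of dots occurs as a link with starting index $j$ for at most $C$ dots $x$, and $\sum_j\rho^j<\infty$. Hence

$$\sum_x\mathcal E_x(h)\le C\,\mathcal E(h). \qquad (S7)$$

**Local environment factor.** For $E\ge0$, define

$$\theta_{yx}=\frac{r_E(x-y)}{\Gamma(E)},\qquad H_{yx}=\theta_{yx}+e^{-|x-y|},\qquad \Lambda_y(E)=\sum_xH_{yx}Y_x,$$

where $x=y$ is included. By Eq. S1, the row and column sums of $\theta$ and $H$ lie between $c$ and $C$, uniformly in $E$. Applying Eq. S5 to each $\chi_x(j,n)$ gives

$$\mathbb E\sum_{y\in I}\Lambda_y(E)\le\sum_{j,n}\rho^j(Ap_h)^n\sum_{x,y}H_{yx}\Big[\mathbb P(y\in I)+\sum_{l=j}^{j+n-1}\mathbb P(x^l\in I)\Big]\le CR. \qquad (S8)$$

In the last step we used that the sum over $x,y$ is at most $C(1+n)R$.

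**Bound on the release time.** We claim that, for all $E\ge0$,

$$\tau_y(-E)\le C\,e^{B/T}\,\Lambda_y(E)/\Gamma(E). \qquad (S9)$$

Replace $\varepsilon_y$ by $-E$. This makes $y$ low and can only decrease each $Y_x$, so it suffices to prove the claim for the modified energies. For $h$ of finite support, $h(y)^2\le C(S_1^2+S_2^2)$ with

$$S_1=\sum_x\theta_{yx}[h(y)-h(x^*)],\qquad S_2=\sum_x\theta_{yx}h(x^*).$$

In $S_1$, terms with $x^*=y$ vanish. For the other terms, $|x^*-y|\le|x-y|+3aj_0+a$, $x_1^*\ge x_1$ and $\varepsilon_{x^*}\le B$. Hence

$$G_{yx^*}\ge c\,\pi_y\,e^{-B/T}e^{-3aj_0}\,\Gamma(E)\,\theta_{yx}.$$

The counting used for Eq. S7 also gives $\sum_x2^{-j_0}G_{yx^*}[h(y)-h(x^*)]^2\le C\mathcal E(h)$, where $j_0$ depends on $x$. By Cauchy–Schwarz,

$$\pi_yS_1^2\le C\mathcal E(h)\,\pi_y\sum_{x:\,x^*\ne y}\frac{2^{j_0}\theta_{yx}^2}{G_{yx^*}}\le\frac{Ce^{B/T}\mathcal E(h)}{\Gamma(E)}\sum_x\theta_{yx}Y_x.$$

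For $S_2$, we use $\pi_y=e^{(E+T_Fy_1)/T}$ and $\theta_{yx}\,e^{[E-T_F(x_1-y_1)]/T}\le e^{-|x-y|}/\Gamma(E)$. With Eq. S6,

$$\pi_yS_2^2\le C\sum_x\theta_{yx}\,\pi_yh(x^*)^2\le\frac{Ce^{B/T}\mathcal E(h)}{\Gamma(E)}\sum_xe^{-|x-y|}Y_x.$$

Adding the two bounds and using Eq. S3 proves Eq. S9.

## 4 – Heat balance and the number of explored dots

We now show that, for large $t$,

$$R/K\le L\le KR. \qquad (S10)$$

**Regular dots.** Write $\Lambda_y=\Lambda_y(0)$, which is at least $Y_y$. Eqs. S4 and S9 give $\tau_y\le Ce^{(B+|\varepsilon_y|)/T}\Lambda_y$.

Given the energies and a visit to $y$, the mean number of attempts from $y$ to $x$ is at most $\tau_ye^{-|x-y|}$. Furthermore,

$$1+\sum_x(1+|x-y|)\min(1,\tau_ye^{-|x-y|})\le N_y:=C\ln^{d+1}(e+\tau_y).$$

Every dot of $I$ other than the origin is targeted from a visited dot. The path from the origin to $X$, with its loops erased, uses each pair of dots at most once. Therefore

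$$R\le\mathbb E\sum_{y\in V}N_y,\qquad \mathbb E|X|\le\mathbb E\sum_{y\in V}N_y. \qquad (S11)$$

We have $N_y^2\le C(B^{2d+2}+|\varepsilon_y|^{2d+2}+\Lambda_y)$ and $\langle|\varepsilon|^{2d+2}\rangle\le CW^{2d+2}$. Eqs. S5 and S8 then give $\mathbb E\sum_{y\in I}N_y^2\le CB^{2d+2}R$. By Cauchy–Schwarz,

$$L\le\mathbb E|X|\le CB^{d+1}R, \qquad (S12)$$

which is the upper bound in Eq. S10.

Call $y$ *regular* if $|\varepsilon_y|\le B$ and $\Lambda_y\le W^{C_0}$. By Eqs. S5 and S8, the mean number of irregular dots in $I$ is at most $CW^{-C_0}R$. By Cauchy–Schwarz, they contribute at most $CB^{d+1}W^{-C_0/2}R$ to the sum in Eq. S11. We now fix $C_0$ so large that this is below $R/2$ for all $W\ge3$.

Regular dots have $N_y\le CB^{d+1}$. The mean number $R_{reg}$ of visited regular dots thus satisfies

$$R\le CB^{d+1}R_{reg}. \qquad (S13)$$

**Exact heat balance.** Fix the energies and let $p(x)=P(X=x)$. Then $t\,p(x)$ is the mean time spent on $x$, and

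$$\frac{p(x)-\delta_{x,o}}{t}=\sum_y\,[p(y)w(y,x)-p(x)w(x,y)],$$

where $o$ is the origin. Put $u=p/\pi$, multiply by $\ln u(x)$ and sum over $x$. This gives

$$t\sum_{\{x,y\}}G_{xy}[u(x)-u(y)]\ln\frac{u(x)}{u(y)}=\frac{U_o-\sum_xp(x)U_x}{T}+\mathcal S+\ln p(o), \qquad (S14)$$

with $\mathcal S=-\sum p\ln p$. The left side is the usual entropy production.[S3] The first term on the right is the heat given to the lattice, divided by $T$.

All sums converge absolutely. Indeed, $p$ has a finite first moment, and $|\varepsilon_x|$ almost surely grows at most linearly in $|x|$. Since $1\ge p(x)\ge p(o)w(o,x)/(C+1/t)$, so does $|\ln u(x)|$.

We now average Eq. S14 over the energies, using four facts:

- The left side is at least $4t\,\mathcal E(\sqrt u)$, because $(r-r')\ln(r/r')\ge4(\sqrt r-\sqrt{r'})^2$.
- The last term obeys $\ln p(o)\le0$.
- Comparing $p$ with the distribution proportional to $e^{-|x|/R}$ gives $\langle\mathcal S\rangle\le\mathbb E|X|/R+\ln(CR^d)$, and $\mathbb E|X|/R\le CB^{d+1}$ by Eq. S12.
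- By Jensen's inequality and Eq. S5, $\mathbb E\max_{y\in I}|\varepsilon_y|\le W\ln\mathbb E\sum_{y\in I}e^{|\varepsilon_y|/W}\le W\ln2R$.

Since $\mathbb E[U_o-U_X]=T_FL+\mathbb E[\varepsilon_o-\varepsilon_X]$, the result is

$$4t\,\langle\mathcal E(\sqrt u)\rangle\le(T_F/T)\,L+K\ln2R. \qquad (S15)$$

**From dissipation to exploration.** A regular dot $x$ is low, so $x^*=x$. Also $u\le e^{U/T}\to0$ along its escape path. Eq. S6 with $h=\sqrt u$ therefore gives

$$p(x)\le Ce^{(B-\varepsilon_x)/T}Y_x\,\mathcal E_x(\sqrt u)\le K\,\mathcal E_x(\sqrt u).$$

For $t\ge1$, each visit lasts a mean time of at least $c$, so $P(x\in V)\le Ct\,p(x)$. Summing over regular dots and using Eq. S7 yields $R_{reg}\le Kt\langle\mathcal E(\sqrt u)\rangle$.

Together with Eqs. S13 and S15, this gives $R\le K_1L+K_2\ln2R$, where $K_1$ and $K_2$ are of the form $W^{CW}$. As $R\to\infty$, the last term is below $R/2$ for large $t$. This proves Eq. S10.

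## 5 – Proof of the theorem

By definition, $f_t(\varepsilon)=\sum_y\langle p(y)\rangle_{\varepsilon_y=\varepsilon}$. Because the lifetime is memoryless, $t\,p(y)=P(y\in V)\,\tau_y^t$. Here $\tau_y^t$ is the mean time spent on $y$ by a carrier of mean lifetime $t$ that starts there. It satisfies

$$\frac1{\sum_{x\neq y}w(y,x)+1/t}\le\tau_y^t\le\min(\tau_y,t). \qquad (S16)$$

**Upper bound.** We have $P(y\in V)\le P(y\in I)$, and the latter does not depend on $\varepsilon_y$. Eqs. S4, S9 and S8 then give

$$t\,f_t(\varepsilon)\le\mathbb E\sum_{y\in I}\min\big(\tau_y(-\varepsilon^-),\,t\big)\le R\min\left(\frac{K}{\Gamma(\varepsilon^-)},\,t\right).$$

With Eq. S10, this is the upper bound in Eq. 9.

**Lower bound.** Let $E\ge B$. A regular dot has $\varepsilon_y\ge-E$, so replacing $\varepsilon_y$ by $-E$ does not decrease $P(y\in V)$. By Eq. S16,

$$t\,f_t(-E)\ge\mathbb E\sum_{y\in V,\ \mathrm{regular}}\frac1{\Omega_y+1/t},\qquad \Omega_y=\sum_{x\ne y}r_{E+\varepsilon_x}(x-y).$$

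Rare deep neighbors can dominate the mean of $\Omega_y$, so we use a fractional moment. Assume that $\Gamma_\eta(E)$ is finite, since otherwise there is nothing to prove.

We have $r_E(z)^\eta=r_{\eta E}(\eta z)$, and $\Omega_y^\eta\le\sum_xr_{E+\varepsilon_x}(x-y)^\eta$ for $\eta\le1$. Apply Eq. S5 with $S=\{x,y\}$, and then Eqs. S1 and S2:

$$\mathbb E\sum_{y\in I}\Omega_y^\eta\le CR\,\eta^{-d}\,\langle\Gamma(\eta E+\eta\varepsilon)\rangle\le CR\,W^d\,\Gamma_\eta(E)^\eta.$$

Take $Q=C'W^dB^{d+1}$ with a large constant $C'$. By Markov's inequality and Eq. S13, the mean number of dots in $I$ with $\Omega_y^\eta>Q\,\Gamma_\eta(E)^\eta$ is at most $R_{reg}/2$. All other dots in $I$ have $\Omega_y\le Q^W\Gamma_\eta(E)\le K\Gamma_\eta(E)$. Hence

$$t\,f_t(-E)\ge\frac{R_{reg}/2}{K\Gamma_\eta(E)+1/t}.$$

Eqs. S12 and S13 give $R_{reg}\ge L/K$, which completes the proof. ∎

## 6 – Gaussian and exponential densities of states

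Eq. S2 gives $1/\Gamma(E)\le Ce^E$ for $E\ge0$, so Eq. 10 implies

$$t/L\le K\langle e^{\varepsilon^-}\rangle. \qquad (S17)$$

If this average is finite, then $L\asymp t$, because also $L\le Ct$. Eq. 9 with $\eta=1$ then gives Eq. 11.

For $\eta=1/W$, Eq. 8 gives

$$\Gamma_\eta(E)\le K(1+E)^{\kappa W}e^{-E}. \qquad (S18)$$

**Gaussian DOS.** For mean zero and width $s\ge3/2$, we may take $W=2s$. Then $K=e^{O(s\ln s)}$. Since $\langle e^{\varepsilon^-}\rangle\le1+e^{s^2/2}$, Eq. S17 gives $\ln v\ge-s^2/2-O(s\ln s)$.

For the opposite bound, keep only the depths $s^2\le E\le s^2+1$ on the left side of Eq. 10. For large $s$ they exceed $B$, and their probability is at least $(c/s)e^{-s^2/2}$. By Eq. S18, they have $\Gamma_\eta\le e^{-s^2+O(s\ln s)}$. Letting $t\to\infty$ gives $1/v\ge e^{s^2/2-O(s\ln s)}$, which proves Eq. 13.

**Exponential DOS.** The depth has density $\alpha e^{-\alpha E}$. For $\alpha>1$, Eq. S17 gives $v>0$.

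For $\alpha<1$, allow the constants to depend on $\alpha$. The right side of Eq. 10 is at most $C\langle\min(e^{\varepsilon^-},t)\rangle\le Ct^{1-\alpha}$. By Eq. S18, $\Gamma_\eta(E)\le1/t$ for $E\ge\ln t+C\ln\ln t$ and large $t$. The left side of Eq. 10 is therefore at least $c\,t^{1-\alpha}(\ln t)^{-C}$. This proves Eq. 14.

For $1\le\alpha\le2$ we may take $W=3$, so all constants are uniform in $\alpha$.

If $T_F<T$, then $\Gamma$ and $\Gamma_{1/3}$ are both $\asymp e^{-E}$. Eq. 10 then gives $t/L\asymp\ln t$ at $\alpha=1$, and $1/v\asymp1/(\alpha-1)$ for $\alpha>1$.

If $T_F\ge T$, Eqs. 8 and 10 give

$$\frac1v\le C\int_0^\infty\frac{e^{-(\alpha-1)E}}{(1+E)^\kappa}\,dE.$$

For $\kappa=2$ the integral is bounded down to and including $\alpha=1$. For $\kappa=1$ it is $O(|\ln(\alpha-1)|)$ as $\alpha\to1^+$. This gives Table 1.

## 7 – Supplementary References

S1. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016, ch. 2.

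S2. P. Diaconis and D. Stroock, *Ann. Appl. Probab.*, 1991, **1**, 36.

S3. J. Schnakenberg, *Rev. Mod. Phys.*, 1976, **48**, 571.
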